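\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Coro}{Corollary}

\newcommand{\finishproof}{\hfill $\Box$ \vspace{3mm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\FL}{{\mathcal F}\ell}
\newcommand{\U}{{\mathcal U}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\sP}{{\mathsf P}}
\newcommand{\sH}{{\mathsf H}}
\newcommand{\id}{{\rm id}}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vt}{\vartheta}
\newcommand{\Om}{\Omega}

\begin{document}

\title{On the classical phase spaces of KdV}
\author{Claude}
\date{Autonomous unpublished manuscript}
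\maketitle

\begin{abstract}
We prove that the Birkhoff map of KdV on the circle is a real analytic diffeomorphism on every
Fourier--Lebesgue, Besov, Triebel--Lizorkin, Sobolev or H\"older space contained in $H^{-1}(\T)$, and that it has no
continuous extension to the remaining spaces of these scales. We also determine, for every $s\ge-1$, the exact number
of derivatives gained by its nonlinear part on $H^s_0(\T)$. No other choice of angles gives a larger gain.
\end{abstract}

\section{Introduction}
Kappeler, M\"ohr and Topalov \cite{KMT} extended the Birkhoff map of the Korteweg--de Vries equation (KdV) on
$\T=\R/\Z$ to a real analytic diffeomorphism $\Om:H^{-1}_0\to\h^{-1/2}$. Here $\h^\alpha$ is the $\ell^2$-space with
weight $n^\alpha$. For a space $X$ of distributions on $\T$ we write $X_0$ for its real elements with mean $[q]=0$, and
$X_{0,\C}$ for the complexification of $X_0$. Kappeler, Serier and Topalov \cite{KSeT} proved that $\Om$ restricts
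to a diffeomorphism of $H^s_0$ onto $\h^{s+1/2}$ for $-1\le s\le0$. The differential $d_0\Om$ is a weighted Fourier
transform, so their theorem says that
\[
\Phi:=(d_0\Om)^{-1}\circ\Om
\]
is a diffeomorphism of $H^s_0$. The Fourier coefficients of $w=\Phi(q)$ are the complex Birkhoff coordinates of $q$,
normalized so that $|\hat w(n)|^2=2\pi nI_n(q)$, where $I_n$ is the $n$'th action.

In this form the question makes sense for any function space. By a {\em classical space} we mean one of the following
Banach spaces of distributions on $\T$, where $s\in\R$, $k\in\Z$ and $1\le p,r\le\infty$:
\begin{itemize}
\item the Fourier--Lebesgue space $\FL^{s,p}=\{q\;|\;((1+|n|)^s\hat q(n))_{n\in\Z}\in\ell^p\}$;
\item the Besov space $B^s_{p,r}$ and, for $p<\infty$, the Triebel--Lizorkin space $F^s_{p,r}$;
\item the space of all $q$ for which $\partial_x^k(q-[q])$ is in $L^p$ (denoted by $W^{k,p}$), is continuous
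(denoted by $C^k$), or is a finite measure.
\end{itemize}

\begin{Th}\label{Th:main}
Let $X$ be a classical space.
\begin{itemize}
\item[(i)] If $X\subseteq H^{-1}$, then $\Phi|_{X_0}:X_0\to X_0$ is a real analytic diffeomorphism.
\item[(ii)] If $X\not\subseteq H^{-1}$, then there are $n\ge1$ and trigonometric polynomials $q_j\to0$ in $X_0$ such that
$I_n(q_j)\not\to0$. In particular, the Birkhoff coordinates have no continuous extension to $X_0$.
\end{itemize}
\end{Th}
Part (i) covers, for instance, all $L^p$ and H\"older spaces, measures, functions of bounded variation, and endpoint
spaces such as $W^{-1,\infty}$ and $B^{-1/2}_{1,2}$. It covers $\FL^{s,p}$ precisely when $p\le2$ and $s\ge-1$, or
$p>2$ and $s>-1/2-1/p$.

Theorem \ref{Th:main} is derived from an expansion of $\Phi$. Let $Q$ denote the primitive of $q$ with mean zero, let
$\|q\|_s^2:=\sum_{n\ne0}|n|^{2s}|\hat q(n)|^2$, and define $R$ and $t_*$ by
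\[
\Phi(q)=q-\big(Q^2-[Q^2]\big)+R(q),\qquad t_*(s):=\min(3s+2,\,s+1).
\]
\begin{Th}\label{Th:expansion}
The remainder $R$ has the following properties.
\begin{itemize}
\item[(i)] For any $s\ge-1$, the map $R:H^s_0\to\FL^{t_*(s),1}$ is real analytic.
\item[(ii)] Let $s>-1$ and $Y^s:=H^{-1}\cap\FL^{s,\infty}$. Then $\Phi$ is a real analytic diffeomorphism of $Y^s_0$, and
$R:Y^s_0\to H^{s+\delta}$ is real analytic for some $\delta>0$.
\item[(iii)] For each sufficiently large $n$, $\widehat{R(q)}(n)=O(\|q\|_{-1}^3)$ as $q\to0$.
\end{itemize}
\end{Th}
The expansion also gives the exact smoothing of the nonlinear part of $\Phi$.
\begin{Th}\label{Th:smoothing}
Let $s\ge-1$ and $t\in\R$.
\begin{itemize}
\item[(i)] If $t\le t_*(s)$ and $(s,t)\ne(-1/2,1/2)$, then $\Phi-\id$ and $\Phi^{-1}-\id$ are real analytic maps
$H^s_0\to H^t_0$.
\item[(ii)] For any other $t$ there are arbitrarily small $q\in H^s_0$ such that $w-q\notin H^t$ for every distribution
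$w$ satisfying $|\hat w(n)|^2=2\pi nI_n(q)$ for all $n\ge1$.
\end{itemize}
\end{Th}
Thus the gain is $2(s+1)$ derivatives for $s<-1/2$ and one derivative for $s>-1/2$. We record two applications. Let
$\la_0<\la_1\le\la_2<\dots$ be the periodic eigenvalues of $L=-\partial_x^2+q$ on $[0,2]$, and let
$\ga_n=\la_{2n}-\la_{2n-1}$.
\begin{Coro}\label{Coro}
(i) If $\FL^{s,p}\subseteq H^{-1}$, then a real $q\in H^{-1}$ belongs to $\FL^{s,p}$ if and only if
$(n^s\ga_n(q))_{n\ge1}\in\ell^p$.

(ii) Let $s,t$ be as in Theorem \ref{Th:smoothing} (i). Let $u$ be the solution of KdV with $u(0)=q\in H^s_0$, and let
$\omega_n=-\omega_{-n}$ be its frequencies. Then $u(\tau)-\sum_{n\ne0}e^{i\omega_n\tau}\hat q(n)e^{2\pi inx}$,
$\tau\in\R$, stays in a compact subset of $H^t$.
\end{Coro}

\vspace{0.3cm}

\noindent{\em Method of proof:} We compare $\hat w(\pm n)$ with the off-diagonal entries $b_{\pm n}$ of $L$ on the
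spectral subspace of the $n$'th gap. These entries have convergent expansions in $q$. We show that $b_n=v_n\hat w(n)$,
where $v_n$ is analytic and has no zeros, and that $v_n-1$ is quadratically small. The product $v_nv_{-n}$ is estimated
through a Poisson bracket at a closed gap. To estimate $v_n$ itself, we differentiate it along the flows of the actions
by means of a Lax equation and then average over the invariant torus. The reflection symmetry of $\Phi$ identifies the
average. No estimates of the Abelian integrals defining the angles are needed.

\vspace{0.3cm}

\noindent{\em Related work:} The closest earlier results concern Fourier--Lebesgue spaces. Kappeler, Maspero, Molnar and
Topalov \cite{KMMT} proved Theorem \ref{Th:main} (i) for $\FL^{s,p}$ with $-1/2\le s\le0$ and $2\le p<\infty$, and
remarked that this range could be enlarged. For $p=\infty$ and $-1/2<s\le0$, Kappeler and Molnar \cite{KM} proved that
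the Birkhoff map is an analytic bijection and a local diffeomorphism near zero. They also treated $\FL^{N,1}$ for
integers $N\ge0$. For weighted $L^2$-Sobolev spaces see \cite{KP2}, and for the corresponding characterizations by gap
lengths see \cite{DM,Po}.

Kuksin and Perelman \cite{KuPe} constructed a normalizing map near zero whose nonlinear part gains one derivative on
$H^s_0$, $s\ge0$. They obtained the upper bound $3/2$ for the gain of such maps and conjectured that $1$ is optimal.
Theorem \ref{Th:smoothing} (ii) confirms this for every map having the $I_n$ as its actions. Kappeler, Schaad and
Topalov \cite{KScT} proved Theorem \ref{Th:smoothing} (i) for $\Phi$, and Corollary \ref{Coro} (ii), for integers
$s\ge0$. By the elementary argument that opens Section \ref{s:main}, their result already gives Theorem
\ref{Th:main} (i) for spaces lying between $H^{N+1}$ and $H^N$ with $N\ge0$ an integer.

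Several of our tools are borrowed. The functions $b_n$ go back to Kappeler \cite{Ka} and are the starting point of
\cite{KuPe}, where averaging over the torus is also used. The Hilbert--Schmidt treatment of singular potentials follows
\cite{DM}. The Lax equation of Section \ref{s:factor} is classical, and the flows behind it are central to \cite{KV}.
The term $Q^2$ is the familiar first step of the normal form of KdV (cf.\ \cite{ET,KuPe}). The mechanism behind Theorem
\ref{Th:main} (ii), the failure of weak continuity of $Q\mapsto Q^2$, is akin to the one in Molinet's ill-posedness
theorem \cite{Mol}.

\section{Proof of Theorem \ref{Th:main}}\label{s:main}
In this section we take Theorem \ref{Th:expansion} for granted. The known properties (A1)--(A6) used below are listed
in the Appendix. For the standard embeddings and product estimates see \cite{ST}.

\vspace{0.2cm}

\noindent{\em Proof of (i).} Put $N:=\Phi-\id$. Call a pair $(Y,Z)$ of Banach spaces {\em admissible} if $\Phi$ is a real
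analytic diffeomorphism of $Y_0$ and $N:Y_0\to Z$ is real analytic. Suppose that $Z\subseteq X\subseteq Y$ continuously
for such a pair. Then both
\[
\Phi=\id+N\qquad\mbox{and}\qquad\Phi^{-1}=\id-N\circ\Phi^{-1}
\]
are real analytic maps $X_0\to X_0$, so $\Phi$ is a diffeomorphism of $X_0$. We claim that the following pairs are
admissible, where $s>-1$ and $\varepsilon,\delta>0$ are small:
\[
\begin{array}{lll}
{\rm(a)}&Y=H^{s-\varepsilon},&Z=\FL^{s,1};\\
{\rm(b)}&Y=Y^s,&Z=H^{s+\delta}\ \mbox{ if } s>-\frac12,\quad Z=H^{s+\delta}+L^1\ \mbox{ if } s\le-\frac12;\\
{\rm(c)}&Y=H^{-1},&Z=\FL^{-1,1}+L^1;\\
{\rm(d)}&Y=W^{-1,4},&Z=\FL^{-1,1}.
\end{array}
\]
The map $\Phi$ is a diffeomorphism of $Y_0$ by (A1) in cases (a) and (c), and by Theorem \ref{Th:expansion} (ii) in case
(b). Case (d) reduces to (c), because $\FL^{-1,1}+L^1\subseteq W^{-1,4}\subseteq H^{-1}$. In all four cases
$R:Y_0\to Z$ is real analytic by Theorem \ref{Th:expansion}; in (a) we use that $t_*(s-\varepsilon)>s$ for small
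$\varepsilon$.

It remains to check that the quadratic map $q\mapsto Q^2$ is bounded from $Y_0$ to $Z$. Recall that squaring is bounded
\begin{equation}\label{e:product}
H^\si\to H^\si\quad(\si>\tfrac12),\qquad\quad H^\si\to H^t\quad(0\le\si\le\tfrac12,\ t<2\si-\tfrac12).
\end{equation}
In case (a) this gives $Q^2\in H^t\subseteq\FL^{s,1}$ for some $t>s+1/2$. In case (c), and in case (b) with $s\le-1/2$,
we have $Q^2\in L^1$. In case (d), $Q^2\in L^2\subseteq\FL^{-1,1}$. Finally, consider (b) with $\si:=s+1>1/2$. Then
$|\hat Q(d)|\le C|d|^{-\si}$, and hence
\[
|\widehat{Q^2}(n)|\le C|n|^{-\si}\sum_{0<|d|\le2|n|}|d|^{-\si}+C\sum_{|d|>2|n|}|d|^{-2\si}\le C|n|^{\theta-\si}
\]
for some $\theta<1/2$. So $Q^2\in H^{s+\delta}$ if $\delta<1/2-\theta$. This proves the claim.

Now let $X=\FL^{s,p}\subseteq H^{-1}$. If $p\le2$ and $s>-1$, we use (a). If $p>2$, we use (b), noting that
$L^1\subseteq X$ when $s\le-1/2$. If $s=-1$, we use (c) for $1<p\le2$ and (d) for $p=1$.

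Every other classical space satisfies $B^s_{p,1}\subseteq X\subseteq B^s_{p,\infty}$ for some $s$ and $p$. The inclusion
$X\subseteq H^{-1}$ forces $s\ge-1$, and $s>-1$ if $p<2$. We use the embeddings
\[
\FL^{s,1}\subseteq B^s_{p,1},\qquad B^s_{p,\infty}\subseteq\FL^{s,\infty},\qquad
L^1\subseteq B^s_{p,1}\quad(s<\tfrac1p-1),
\]
together with $B^s_{p,\infty}\subseteq H^{s-\varepsilon}$ for $p\ge2$ and $H^{s+\delta}\subseteq B^s_{p,1}$ for $p\le2$.
They show that (a) applies if $s>-1$ and $p\ge2$, that (b) applies if $p<2$, and that (c) applies if $s=-1$ and
$2\le p<\infty$. If $s=-1$ and $p=\infty$, then $X$ is $W^{-1,\infty}$, $C^{-1}$ or $B^{-1}_{\infty,r}$. In the last
case lacunary series show that $r\le2$. All these spaces lie in $W^{-1,4}$, so (d) applies.

\vspace{0.2cm}

\noindent{\em Proof of (ii).} Convolution with an $L^1$ function and multiplication by a trigonometric polynomial are
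bounded on $X$. Normalizing the Fej\'er means of an element of $X_0\setminus H^{-1}$, we obtain real trigonometric
polynomials $P_j$ with mean zero such that $\|P_j\|_{L^2}=1$ and $P_j'\to0$ in $X$. Then also $P_j\to0$ in $X$. Fix $n$
as in Theorem \ref{Th:expansion} (iii) and put $P_{j,y}(x):=(1+\cos2\pi(nx-y))P_j(x)$. Since
\[
\int_0^1e^{2\pi iy}\,\widehat{P_{j,y}^2}(n)\,dy=\int_0^1P_j^2\,dx=1,
\]
there is $y_j$ with $|\widehat{P_{j,y_j}^2}(n)|\ge1$. Let $q_j:=\varrho P_{j,y_j}'$ with $\varrho>0$. Then $q_j\to0$ in
$X$, $[P_{j,y_j}]\to0$ and $\|q_j\|_{-1}\le C\varrho$. Therefore
\[
\liminf_{j\to\infty}|\widehat{\Phi(q_j)}(n)|\ge\varrho^2-C\varrho^3,
\]
which is positive for small $\varrho$.
\finishproof

\section{Proof of Theorem \ref{Th:expansion}}\label{s:expansion}
From now on $\si:=s+1$ and $\nu:=\min(\si,1/2)$, so that $t_*(s)=\si+2\nu-1$. For $q,w\in H^{-1}_{0,\C}$ put
\[
a_d:=\frac{|\hat q(d)|}{|d|},\qquad c_m:=\frac{|\hat w(m)|+|\hat w(-m)|}{m},\qquad
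|q|_\si:=\|q\|_{-1}+\sup_{d\ne0}|d|^\si a_d\,.
\]
Thus $|\cdot|_\si$ is a norm on $Y^s_{0,\C}$. Given $n\ge1$, let $\rho_j:=|j^2-n^2|+n$ and
\[
\ep_n(q)^2:=\sum_{d\ne0}\ \sum_{j\in n+2\Z}\frac{|\hat q(d)|^2}{\rho_j\,\rho_{j+2d}},\qquad
\ep_n^*(q):=\sum_{k\ge3}2^{-k}\ep_n(q_{\ge n/k}),
\]
where $q_{\ge M}$ is the part of $q$ with frequencies $|d|\ge M$. Note that $\ep_n$ is a norm and that
$\ep_n^*\le\ep_n$. The proof rests on two propositions, which are proved in Sections \ref{s:b} and \ref{s:factor}.

\begin{Prop}\label{Prop:b}
For each $n\ge1$ there are analytic functions $b_{\pm n}$ on the set $\{q\in H^{-1}_{0,\C}\,|\,\ep_n(q)<1/4\}$ with the
following properties, in which $C$ is an absolute constant.
\begin{itemize}
\item[(a)] $|b_{\pm n}|\le Cn\ep_n$, $\ b_n(q(\cdot+y))=e^{2\pi iny}b_n(q)$, and $b_{-n}(q)=b_n(q(-\,\cdot))$. For real $q$,
$\ga_n^2=4b_nb_{-n}$.
\item[(b)] The homogeneous Taylor terms of $b_n$ at zero satisfy $|b_n^{(k)}|\le Cn(4\ep_n)^k$. Moreover
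$b_n^{(1)}=\hat q(n)$ and $b_n^{(2)}=-\widehat{Q^2}(n)$. If $\hat q(\pm n)=0$, then
\begin{equation}\label{e:cubic}
b_n^{(3)}=\sum_{\substack{d_1+d_2+d_3=n\\ d_1,d_3\ne0,n}}
\frac{\hat q(d_1)\hat q(d_2)\hat q(d_3)}{16\pi^4\,d_1(n-d_1)\,d_3(n-d_3)}\,.
\end{equation}
\item[(c)] If $\ep_n(q)\le1/16$, then $|b_{\pm n}-\hat q(\pm n)+\widehat{Q^2}(\pm n)|\le Cn\,\ep_n^2\,\ep_n^*$.
\end{itemize}
\end{Prop}

For a real sequence $\vt=(\vt_m)_{m\ge1}$ let $\vt\cdot w$ be the {\em rotation} that multiplies $\hat w(\pm m)$ by
$e^{\pm i\vt_m}$. We write $d\vt$ for the product probability measure on $[-\pi,\pi]^{\mathbb N}$. Given
$w_0\in H^{-1}_0$, put
\[
\K:=\{w\in H^{-1}_0\;|\;|\hat w(m)|\le|\hat w_0(m)|\ \ \forall m\},\qquad
\U_r:=\{w\in H^{-1}_{0,\C}\;|\;{\rm dist}(w,\K)<r\}.
\]
The set $\K$ is compact. The set $\U_r$ is convex, contains $0$, and is invariant under rotations and under the
reflection $x\mapsto-x$. For small $r$ the map $\Psi:=\Phi^{-1}$ extends to a bounded, Lipschitz, analytic map
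$\U_r\to H^{-1}_{0,\C}$. For $w\in\U_r$ and $q=\Psi(w)$ define
\[
\eta_n:=\ep_n(q)+\bar\ep_n(w)+\delta_n(w),
\]
where
\[
\bar\ep_n(w):=\int\!\!\int_0^1\ep_n\big(\Psi((y\vt)\cdot w)\big)\,dy\,d\vt,\qquad
\delta_n(w):=\frac1n+\sum_{m\ne n}\frac{c_m}{|m-n|}\,.
\]

\begin{Prop}\label{Prop:factor}
For any $w_0\in H^{-1}_0$ there are $r>0$, $n_0\ge1$ and $C\ge1$ such that the following holds for $n\ge n_0$,
$w\in\U_r$ and $q=\Psi(w)$. One has $\ep_n(q)\le1/16$ and
\[
b_{\pm n}(q)=v_{\pm n}(w)\,\hat w(\pm n),\qquad C^{-1}\le|v_{\pm n}|\le C,\qquad|v_{\pm n}-1|\le C\eta_n^2\,.
\]
The functions $v_{\pm n}$ are analytic and invariant under translations, and $v_{\pm n}(0)=1$.
\end{Prop}
Combining the two propositions, we get for $n\ge n_0$ and $w\in\U_r$
\begin{equation}\label{e:R}
|\widehat{R(q)}(\pm n)|\le Cn\,\big(\ep_n^*(q)+c_n\big)\,\eta_n^2\,.
\end{equation}
The finitely many modes $n<n_0$ are controlled by the $H^{-1}$-norm, and we ignore them below. The right side of
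\eqref{e:R} is estimated by the next lemma, whose proof is given at the end of this section. Put
$\kappa(d):=\log(2+|d|)/(1+|d|)$.

\begin{Lemma}\label{Lem:eps}
There is an absolute constant $C$ such that
\begin{equation}\label{e:kernel}
\ep_n(q)^2\le C\kappa(n)\sum_{d\ne0}\min\Big(1,\frac{|d|}n\Big)a_d^2+C\sum_{n/2<|d|\le4n}\kappa(|d|-n)\,a_d^2\,.
\end{equation}
For $\si\ge0$ the following hold, with $C$ depending only on $\si$.
\begin{itemize}
\item[(a)] The $\ell^3$-norms of $(n^\nu\ep_n(q))_n$ and $(n^\si\ep_n^*(q))_n$ are at most $C\|q\|_s$. That of
$(n^\nu\delta_n(w))_n$ is at most $C(1+\|w\|_s)$.
\item[(b)] $n^\nu\ep_n(q)+n^\si\ep_n^*(q)\le C|q|_\si\log(2+n)$ and $n^\nu\delta_n(w)\le C(1+|w|_\si)\log(2+n)$.
\end{itemize}
\end{Lemma}

\noindent{\em Proof of Theorem \ref{Th:expansion} (i).} Let $w_0\in H^s_0$. Its orbit under rotations is compact in
$H^s_0$. By (A1), $\Psi$ is analytic and bounded, with values in $H^s_{0,\C}$, on a rotation invariant complex
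$H^s$-neighborhood of this orbit, which we take inside $\U_r$. On this neighborhood, Lemma \ref{Lem:eps} (a) and
Minkowski's inequality show that $(n^\nu\eta_n)$ and $(n^\si(\ep_n^*+c_n))$ are bounded in $\ell^3$. By \eqref{e:R} and
H\"older's inequality,
\[
\sum_nn^{\si+2\nu-1}|\widehat{R(q)}(\pm n)|\le C.
\]
Hence $R\circ\Psi$ is analytic near $w_0$ with values in $\FL^{t_*(s),1}$, by (A6). Composing with $\Phi$ gives (i).

\vspace{0.2cm}

\noindent{\em Proof of (ii).} Let $w\in\U_r$ and $q=\Psi(w)$. Suppose that $|q|_\alpha\le M$ for some $\alpha>0$, and put
$\alpha':=\min(\alpha,1/2)$. By the Cauchy--Schwarz inequality,
\[
|\widehat{Q^2}(\pm n)|\le C\Big(\sum_{|d|\ge n/2}a_d^2\Big)^{1/2}\le Cn^{1-\alpha-\alpha'}.
\]
Proposition \ref{Prop:b} (c) and Lemma \ref{Lem:eps} (b) then give
\begin{equation}\label{e:boot}
|v_{\pm n}\hat w(\pm n)-\hat q(\pm n)|\le C(M,\alpha)\,n^{1-\alpha-\alpha'}.
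\end{equation}
Taking $\alpha=\si$, we see that a bound on $|q|_\si$ implies a bound on $|w|_\si$.

Conversely, suppose that $|w|_\si\le M$, and let $A_N:=\sup_{|d|\ge N}a_d$. Since $\kappa\in\ell^2$ and
$\|a\|_{\ell^4}^2\le\|a\|_{\ell^\infty}\|a\|_{\ell^2}$, estimate \eqref{e:kernel} gives
$\ep_n^2\le C(\kappa(n)+A_{n/2})$. Propositions \ref{Prop:b} and \ref{Prop:factor} give
$a_{\pm n}\le C(c_n+n^{-1}+\ep_n^3)$. Hence
\[
A_N\le C(M)N^{-\nu}+C_1A_{N/2}^{3/2}\qquad(N\ge n_0).
\]
The constant $C_1$ does not depend on $M$ and remains valid when $r$ is decreased. As $\Psi(\K)$ is compact, we may
decrease $r$ and choose $N_1$ so that $C_1A_{N/2}^{1/2}\le1/2$ for all $N\ge N_1$ and $w\in\U_r$. Since $2^\nu<2$,
iteration gives $A_N\le CN^{-\nu}$, that is, a bound on $|q|_\nu$. By \eqref{e:boot}, a bound on $|q|_\alpha$ improves
to a bound on $|q|_{\min(\si,\alpha+\alpha')}$. After finitely many steps we obtain a bound on $|q|_\si$.

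Thus $\Phi$ and $\Psi$ preserve $Y^s_0$, and they are bounded in $Y^s$ on a complex $Y^s$-neighborhood of each point of
$Y^s_0$. By (A6) both are real analytic.

Finally, the bound on $|\Psi(\vt\cdot w)|_\si$ just obtained is uniform in $\vt$. By Lemma \ref{Lem:eps} we therefore
have $\eta_n\le Cn^{-\nu}\log(2+n)$ and $\|(\eta_n)\|_{\ell^3}\le C$. Writing $\eta_n^2=\eta_n^{1/2}\eta_n^{3/2}$ in
\eqref{e:R}, we get
\[
n^s|\widehat{R(q)}(\pm n)|\le Cn^{-\nu/2}\log^{3/2}(2+n)\;\eta_n^{3/2}.
\]
So $R(q)$ is bounded in $H^{s+\delta}$ for any $\delta<\nu/2$, and (A6) applies again.

\vspace{0.2cm}

\noindent{\em Proof of (iii).} Take $w_0=0$ and $n\ge n_0$. The linear form $d_0v_n$ is invariant under translations, so
it vanishes on distributions with mean zero. Hence $v_n=1+O(\|w\|_{-1}^2)$, and the claim follows from Proposition
\ref{Prop:b} (c).
\finishproof

\noindent{\em Proof of Lemma \ref{Lem:eps}.} Write $\langle j\rangle=1+|j|$. We have
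\[
\frac1{\rho_j}\le\frac C{\langle j-n\rangle\langle j+n\rangle}
\le\frac Cn\Big(\frac1{\langle j-n\rangle}+\frac1{\langle j+n\rangle}\Big),\qquad
\sum_j\frac1{\langle j\rangle\langle j+d\rangle}\le C\kappa(d).
\]
Therefore $\sum_j(\rho_j\rho_{j+2d})^{-1}\le Cn^{-2}(\kappa(d)+\kappa(|d|-n))$. We use this for $|d|\le4n$. If $|d|>4n$,
then one of $\rho_j$, $\rho_{j+2d}$ is at least $d^2/2$, and the sum is at most $Cd^{-2}\kappa(n)$. This proves
\eqref{e:kernel}.

For $\alpha\ge0$ put ${\mathcal E}_{n,\alpha}^2:=\sum_d(\kappa(n)+\kappa(|d|-n))|d|^{2\alpha}a_d^2$. By \eqref{e:kernel},
\[
n^\nu\ep_n(q)\le C{\mathcal E}_{n,\nu},\qquad n^\si\ep_n(q_{\ge n/k})\le Ck^\si{\mathcal E}_{n,\si}.
\]
Since $\kappa\in\ell^{3/2}$, Young's inequality gives the first two claims of (a).

For (b) assume that $|q|_\si=1$, and apply \eqref{e:kernel} to $q_{\ge n/k}$. The frequencies $|d|\le4n$ contribute at
most $C(k/n)^{2\si}\log^2(2+n)$. The others contribute at most $C\kappa(n)\sum_{|d|>4n}a_d^2\le Cn^{-2\si}\log(2+n)$,
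where we use $\|q\|_{-1}\le1$ if $\si\le1/2$. This proves the bound on $\ep_n^*$. The bound on $\ep_n$ follows from the
case $k=2$, since the frequencies $|d|<n/2$ contribute at most $C\kappa(n)$.

We turn to $\delta_n$. By the Cauchy--Schwarz inequality, the terms with $m<n/2$ contribute at most
$Cn^{-1/2}\log^{1/2}(2+n)\|w\|_{\nu-1}$ to $n^\nu\delta_n$, and this sequence is in $\ell^3$. For $m\ge n/2$ we have
$n^\nu\le Cm^\nu$, and (a) follows from $\ell^2*\ell^{6/5}\subseteq\ell^3$. For (b), the terms with $n/2\le m\le2n$
contribute at most $Cn^{-\si}\log(2+n)|w|_\si$ to $\delta_n$, and the other terms at most $Cn^{-1/2}\|w\|_{-1}$.
\finishproof

\section{Proof of Theorem \ref{Th:smoothing}}
\noindent{\em Proof of (i).} We have $\FL^{t_*,1}\subseteq H^{t_*}$, and $3\si-1<2\si-1/2$ for $\si<1/2$. So the claim for
$N=\Phi-\id$ follows from Theorem \ref{Th:expansion} (i) and \eqref{e:product}. The claim for $\Phi^{-1}-\id=-N\circ\Phi^{-1}$
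then follows from (A1).

\vspace{0.2cm}

\noindent{\em Proof of (ii).} It suffices to find arbitrarily small $q\in H^s_0$ such that $w=\Phi(q)$ satisfies
\begin{equation}\label{e:diverge}
\sum_{n\ge1,\ \hat q(n)=0}n^{2t}|\hat w(n)|^2=\infty,
\end{equation}
because this sum depends on $w$ only through the actions. In the examples below $\varrho>0$ is arbitrary, and the
constants $c,C>0$ may depend on it.

Let $s=-1/2$ and $t\ge1/2$. Take
\[
Q=\varrho\sum_{d\ge1\ {\rm odd}}\frac{\cos2\pi dx}{d\,\log^{2/3}(2+d)}\in H^{1/2}.
\]
For large even $n$ we have $\hat q(n)=0$ and $\widehat{Q^2}(n)\ge c\,n^{-1}\log^{-1/3}n$. Since $R(q)\in H^{1/2}$, this
gives \eqref{e:diverge}.

Now let $s\ne-1/2$ and $t>t_*(s)$. Put $n_j:=10^j$, $\alpha_j:=n_j^{-\si}/j$, and
\[
Q=\varrho\cos2\pi x+\sum_{j\ge1}Q_j,\qquad Q_j:=\varrho\,\alpha_j\big(\cos2\pi(n_j-1)x+\cos2\pi(n_j-2)x\big).
\]
Then $q=Q'\in H^s_0$. Let $q_j:=Q_j'$ and $n=n_j$ with $j$ large. We have $\hat q(\pm n)=0$ and
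$\widehat{Q^2}(n)=\varrho^2\alpha_j/2$. By \eqref{e:kernel},
\[
\ep_n(q_j)\le C\alpha_j,\qquad\ep_n(q-q_j)\le Cn^{-1/2-\nu}\log^{1/2}n\,.
\]
If $\si>1/2$, then $n\ep_n(q)^2$ decays like a power of $n$, and $\ep_n^*(q)\le Cn^{-\si}$. Proposition \ref{Prop:b} (c)
gives $|b_n(q)|\ge c\,\alpha_j$.

If $\si<1/2$, then $\ep_n(q-q_j)=o(\alpha_j)$ and $n\alpha_j^2\to\infty$. Proposition \ref{Prop:b} (b) and Cauchy's
estimate give $b_n(q)=b_n^{(3)}(q_j)+o(n\alpha_j^3)$. Only the permutations of $(n-1,n-1,2-n)$ contribute to
\eqref{e:cubic} for $q_j$, and we find
\[
b_n^{(3)}(q_j)=\frac{\hat q_j(n-1)^2\,\hat q_j(2-n)}{16\pi^4(n-1)^2}\Big(1-\frac1{n-2}\Big).
\]
Hence $|b_n(q)|\ge c\,n\alpha_j^3$. In both cases Proposition \ref{Prop:factor} yields
$|\hat w(n_j)|\ge c\,n_j^{-t_*(s)}j^{-3}$, and \eqref{e:diverge} follows.
\finishproof

\noindent{\em Proof of Corollary \ref{Coro}.} For (i) we may assume that $[q]=0$. By (A2) and (A4),
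$|\widehat{\Phi(q)}(n)|$ is comparable to $\ga_n$ for large $n$, so Theorem \ref{Th:main} applies. For (ii) recall from
\cite{KT} that $\Phi(u(\tau))=\vt\cdot\Phi(q)$ with $\vt=(\omega_m\tau)_{m\ge1}$. The difference in question equals
$\vt\cdot N(q)+(\Phi^{-1}-\id)(\vt\cdot\Phi(q))$. Orbits under rotations are compact in every Sobolev space, so Theorem
\ref{Th:smoothing} (i) applies.
\finishproof

\section{Proof of Proposition \ref{Prop:b}}\label{s:b}
We let $L$ act on functions with $f(x+1)=(-1)^nf(x)$. We use the basis $e_j=e^{i\pi jx}$, $j\in n+2\Z$, the norm
$\|\cdot\|$ of $L^2[0,1]$, and the {\em bilinear} form $\langle f,g\rangle=\int_0^1fg\,dx$. Let $V$ be multiplication by
$q$, and let $\Lambda e_j:=\rho_j^{1/2}e_j$. Then $\ep:=\ep_n(q)$ is the Hilbert--Schmidt norm of
$\Lambda^{-1}V\Lambda^{-1}$.

Let $D_n$ be the disc $|\la-n^2\pi^2|\le n$ and $\Gamma_n$ its boundary. On $\Gamma_n$ we have
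$|\la-j^2\pi^2|\ge\rho_j$ for all $j\in n+2\Z$. Put $G_\la:=(\la+\partial_x^2)^{-1}$. For $\ep<1/4$ and $\la\in\Gamma_n$
the series $(\la-L)^{-1}=\sum_{k\ge0}G_\la(VG_\la)^k$ converges, and
\[
\|\Lambda((\la-L)^{-1}-G_\la)\Lambda\|\le\tfrac43\ep.
\]
Let $\Pi$ be the Riesz projector of $L$ for $\Gamma_n$, and let $P$ be the one for $q=0$, whose range is spanned by
$e_{\pm n}$. Then $\|\Lambda(\Pi-P)\Lambda\|\le\frac43n\ep$. Deforming $q$ to $0$ along a segment shows that $\Pi$ has
rank two. It also shows that for real $q$ the enclosed eigenvalues are $\la_{2n-1}$ and $\la_{2n}$.

On the range of $P$ consider
\[
\sP:=P\Pi P,\qquad\sH:=P(L-n^2\pi^2)\Pi P=\frac1{2\pi i}\oint_{\Gamma_n}(\la-n^2\pi^2)P(\la-L)^{-1}P\,d\la\,.
\]
We have $\|\sP-1\|\le\frac43\ep$ and $\|\sH\|\le\frac43n\ep$. Define
\[
f_{\pm n}:=\Pi\,\sP^{-1/2}e_{\pm n},\qquad
b_{\pm n}:=\langle(L-n^2\pi^2)f_{\mp n},f_{\mp n}\rangle=\langle\sP^{-1/2}\sH\,\sP^{-1/2}e_{\mp n},e_{\mp n}\rangle.
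\]
All these operators are symmetric for $\langle\cdot,\cdot\rangle$. Hence
\begin{equation}\label{e:basis}
\langle f_{\pm n},f_{\pm n}\rangle=0,\qquad\langle f_n,f_{-n}\rangle=1,\qquad
p_n:=\langle f_n,e_{-n}\rangle=\langle f_{-n},e_n\rangle,
\end{equation}
and $|p_n|=|\langle\sP^{1/2}e_n,e_{-n}\rangle|\ge1/2$. We also have $\|\Lambda(f_{\pm n}-e_{\pm n})\|\le Cn^{1/2}\ep$.
Since $\rho_j\ge n$ and $j^2\le n\rho_j$, this gives
\begin{equation}\label{e:f}
\|f_{\pm n}-e_{\pm n}\|+n^{-1}\|f_{\pm n}'-e_{\pm n}'\|\le C\ep.
\end{equation}
With $\tau_n:=\langle Lf_n,f_{-n}\rangle$, the relations \eqref{e:basis} imply
\begin{equation}\label{e:matrix}
(L-\tau_n)f_{\pm n}=b_{\mp n}f_{\mp n}.
\end{equation}
So the eigenvalues in $D_n$ are $\tau_n\pm\sqrt{b_nb_{-n}}$. Conjugating $L$ by a translation or by the reflection gives
the two symmetries. This proves (a). For later use we note that $f_{-n}=\overline{f_n}$ when $q$ is real.

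The bound in (b) is Cauchy's estimate. Let $S$ be the inverse of $n^2\pi^2+\partial_x^2$ on the range of $1-P$, extended
by zero. It multiplies $e_{\pm(n-2d)}$ by $(4\pi^2d(n-d))^{-1}$ for $d\ne0,n$. Computing residues, we find that $\sP-1$
has no linear term and that
\[
\sH=PVP+PVSVP+\dots,
\]
where the cubic term is $PVSVSVP$ if $PVP=0$. This gives the formulas in (b). In particular,
\[
b_n^{(2)}=\sum_{d\ne0,n}\frac{\hat q(d)\hat q(n-d)}{4\pi^2d(n-d)}=-\widehat{Q^2}(n).
\]

For (c) write $q=q^\flat+q^\sharp$ with $q^\sharp:=q_{\ge n/k}$. The function $y\mapsto b_n^{(k)}(q^\flat(\cdot+y))$ is a
trigonometric polynomial of degree less than $n$. By (a) it is also a multiple of $e^{2\pi iny}$, so it vanishes. Hence
$z\mapsto b_n^{(k)}(q^\flat+zq^\sharp)$ vanishes at $z=0$. It is bounded by $Cn(8\ep)^k$ on the disc
$|z|\le\ep/\ep_n(q^\sharp)$. The Schwarz lemma gives
\[
|b_n^{(k)}(q)|\le Cn\,8^k\ep^{k-1}\ep_n(q_{\ge n/k}).
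\]
Summing over $k\ge3$ proves (c) for $b_n$. The claim for $b_{-n}$ follows by reflection.
\finishproof

\section{Proof of Proposition \ref{Prop:factor}}\label{s:factor}
We regard functions of $q$ as functions of $w$ through $q=\Psi(w)$. In the course of the proof we decrease $r$ and
increase two thresholds $m_0<n_0$ finitely many times. Let $\xi_n:=8\pi nI_n/\ga_n^2$. By Lemma \ref{Lem:eps} (a),
$\ep_n(q)\le C\|q\|_{-1}$, and $\ep_n(q)\to0$ for each $q$. Using (A4) and the compactness of $\Psi(\K)$, we may
therefore assume that
\[
\ep_n(q)\le1/16,\qquad|\xi_n-1|\le1/2\qquad(w\in\U_{2r},\ n\ge m_0-1).
\]
An identity between analytic functions on $\U_r$, or on $\U_r\cap\{\hat w(\pm m)=0\}$, need only be checked on a dense
set of real points, for instance on smooth ones. We use this repeatedly.

Let $w^{[m]}$ be $w$ with $\hat w(\pm m)$ replaced by zero. If $w\in\U_r$, then $w^{[m]}\in\U_r$. Let $f$ be analytic on
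$\U_{2r}$, with values in a Banach space and bounded by $M$. The Schwarz lemma for $z\mapsto f(w^{[m]}+z(w-w^{[m]}))$
shows that for $w\in\U_r$
\begin{equation}\label{e:schwarz}
\|f(w)-f(w^{[m]})\|\le\begin{cases}CMc_m&\mbox{in general,}\\ CMc_m^2&\mbox{if $f$ is rotation invariant.}\end{cases}
\end{equation}
In the second case we used that this function of $z$ is even.

\vspace{0.2cm}

\noindent{\em Step 1: factorization.} By (A2) and Proposition \ref{Prop:b} (a),
\[
\hat w(n)\hat w(-n)=\xi_n\,b_nb_{-n}\,.
\]
So one of $b_n$, $b_{-n}$ vanishes identically on the convex set $\U_{2r}\cap\{\hat w(n)=0\}$. It cannot be $b_{-n}$,
whose differential at $w=0$ is $\hat w(-n)$. Hence $b_n=v_n\hat w(n)$ with $v_n$ analytic. In the same way
$b_{-n}=v_{-n}\hat w(-n)$. Then $v_{\pm n}(0)=1$ and $v_nv_{-n}=1/\xi_n$.

Since $|b_n|\le Cn$, we have $|v_n|\le C$ wherever $|\hat w(n)|\ge rn/2$. At the other points of $\U_r$ the same bound
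follows from the maximum principle for $z\mapsto v_n(w+zne^{2\pi inx})$ on $|z|\le r$. Likewise $|v_{-n}|\le C$, and so
$|v_{\pm n}|\ge C^{-1}$. In particular,
\begin{equation}\label{e:c}
c_n\le C\ep_n(q).
\end{equation}
As $\U_r$ is convex, there are analytic logarithms $F_{\pm n}:=\log v_{\pm n}$ with $F_{\pm n}(0)=0$. By (A5) and
Proposition \ref{Prop:b} (a), they are invariant under translations and are interchanged by the reflection. Moreover
$F_n+F_{-n}=-\log\xi_n$.

\vspace{0.2cm}

\noindent{\em Step 2: the product $v_nv_{-n}$.} Let $w$ be real and smooth with $\hat w(\pm n)=0$. By \eqref{e:matrix},
both $f_{\pm n}$ solve $Lf=\tau_nf$, so their Wronskian $W=f_{-n}f_n'-f_{-n}'f_n$ is constant. By \eqref{e:basis} we may
replace $n^2\pi^2$ by any constant in the definition of $b_{\pm n}$. Choosing the value of $\tau_n$ at the given point,
we see that $\nabla b_{\pm n}=f_{\mp n}^2$ there. By (A2),
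\[
2\pi in\,v_nv_{-n}=\{b_n,b_{-n}\}=\int_0^1f_{-n}^2(f_n^2)'\,dx=W\langle f_n,f_{-n}\rangle=2\langle f_n',f_{-n}\rangle.
\]
With $g_\pm:=f_{\pm n}-e_{\pm n}$ and \eqref{e:basis}, this reads
\[
v_nv_{-n}=1+(i\pi n)^{-1}\langle g_+'-i\pi ng_+,\,g_-\rangle.
\]
This identity extends to complex $w$ with $\hat w(\pm n)=0$. So \eqref{e:f} gives
$|\xi_n(w^{[n]})-1|\le C\ep_n(\Psi(w^{[n]}))^2$ for every $w\in\U_r$. Since $\Psi$ is Lipschitz,
$\ep_n(\Psi(w^{[n]}))\le\ep_n(q)+Cc_n$. Since $\xi_n$ is rotation invariant, \eqref{e:schwarz} and \eqref{e:c} now yield
\begin{equation}\label{e:xi}
|\log\xi_n|\le C\ep_n(q)^2.
\end{equation}

\noindent{\em Step 3: derivatives along the torus.} Let $\Delta(\mu)$ be the discriminant of $L$. For $h$ holomorphic near
$D_m$ put
\[
\G_m[h]:=-\frac1\pi\oint_{\Gamma_m}\frac{\nabla\Delta(\mu)}{\sqrt{\Delta(\mu)^2-4}}\,h(\mu)\,d\mu ,
\]
with the root as in (A3), so that $\G_m[1]=\nabla I_m$. For $m\ge m_0$ and real $q$, the circle $\Gamma_m$ encloses
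$\la_{2m-1}$, $\la_{2m}$ and no other periodic eigenvalue, because the discs $D_m$ are disjoint.

For the finitely many $m<m_0$ we change the meaning of $D_m$ and $\Gamma_m$. We cover $\K$ by finitely many small complex
balls centered on $\K$, and we take $r$ so small that they cover $\U_r$. On each ball, $D_m$ is a fixed disc that
separates $\la_{2m-1},\la_{2m}$ from the rest of the spectrum. For these $m$ we put $\tilde c_m:=1$, and for $m\ge m_0$
we put $\tilde c_m:=c_m$. The following lemma is proved at the end of the section.

\begin{Lemma}\label{Lem:G}
For small $r$ and large $m_0$, the function $G=\G_m[h]\in H^1$ depends analytically on $w\in\U_r$. For all $m\ge1$ it
satisfies
\[
m\|G\|+\|G'\|\le Cm\,\tilde c_m\sup_{D_m}|h|,\qquad\Big|\int_0^1G\,dx\Big|\le Cm\,\tilde c_m^2\sup_{D_m}|h'|.
\]
\end{Lemma}

Let $n\ge n_0$ and $m\ne n$. Let $\partial_m$ denote differentiation along the rotation of the $m$'th pair of coordinates,
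that is, along the flow $\dot q=\partial_x\nabla I_m$. Take $w$ real and smooth with $\hat w(n)\ne0$. Let $\phi$ be a real
normalized eigenfunction for one of the two simple eigenvalues $\la\in D_n$. Write $\D(g)\phi:=g\phi'-\frac12g'\phi$.

The function $g=\nabla\Delta(\mu)$ is a linear combination of products of solutions of $Lf=\mu f$. It therefore satisfies
$g'''=4(q-\mu)g'+2q'g$, and a direct computation gives
\[
(L-\la)\D(g)\phi=2(\la-\mu)\,g'\phi.
\]
Pairing with $\phi$ shows that $\int g'\phi^2=0$ for $\mu\in\Gamma_m$. Hence
$\langle\D(g)\phi,\phi\rangle=-\int g'\phi^2=0$. Put
\[
B\phi:=\D\big(\G_m[\tfrac12(\,\cdot-\la)^{-1}]\big)\phi.
\]
Then $(L-\la)B\phi=-\dot q\phi$ and $\langle B\phi,\phi\rangle=0$. The flow is isospectral, so $\dot\phi$ satisfies the
same two conditions. They have only one solution, and we obtain the Lax equation $\dot\phi=B\phi$.

Extend $B$ linearly to the range of $\Pi$. By \eqref{e:matrix},
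\[
Bf_{\pm n}=\D(\G_m[h_0])f_{\pm n}+\D(\G_m[h_\mp])f_{\mp n},
\]
where
\[
h_0(\mu):=\frac12\,\frac{\mu-\tau_n}{(\mu-\tau_n)^2-b_nb_{-n}},\qquad
h_\pm(\mu):=\frac12\,\frac{b_{\pm n}}{(\mu-\tau_n)^2-b_nb_{-n}}\,.
\]
By \eqref{e:basis} and $f_{-n}=\overline{f_n}$, we can write $f_{\pm n}=2^{-1/2}e^{\pm i\beta}(\phi_1\pm i\phi_2)$. Here
$\phi_1,\phi_2$ are real normalized eigenfunctions and $\beta$ is real. Along the flow, $b_n$ is then a constant
multiple of $e^{-2i\beta}$, while $\hat w(n)$ is constant. So $\partial_mF_n=-2i\dot\beta$. Moreover
$\dot f_{\pm n}=Bf_{\pm n}\pm i\dot\beta f_{\pm n}$. Differentiating the last relation in \eqref{e:basis}, we obtain
\begin{equation}\label{e:lax}
\partial_mF_n=p_n^{-1}\big(\langle Bf_n,e_{-n}\rangle-\langle Bf_{-n},e_n\rangle\big).
\end{equation}
Both sides are analytic in $w$, so \eqref{e:lax} holds on all of $\U_r$.

For large $n_0$ we have ${\rm dist}(D_m,D_n)\ge|m^2-n^2|\ge n$. Since $|b_{\pm n}|\le Cn\ep_n$, it follows that on $D_m$
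\[
|h_0|\le\frac C{|m^2-n^2|},\qquad|h_0'|\le\frac C{|m^2-n^2|^2},\qquad|h_\pm|\le\frac{C\ep_n}{|m^2-n^2|}\,.
\]
Integration by parts gives
\[
\langle\D(G)f,e_{\mp n}\rangle=-\int_0^1f\,\big(\tfrac32G'\mp i\pi nG\big)\,e_{\mp n}\,dx.
\]
This is at most $C\|f\|(\|G'\|+n\|G\|)$ in modulus, and for $f=e_{\pm n}$ it equals $\pm i\pi n\int_0^1G\,dx$. In the term
containing $h_0$ we write $f_{\pm n}=e_{\pm n}+g_\pm$ and use \eqref{e:f}. Lemma \ref{Lem:G} and \eqref{e:lax} then give
\[
|\partial_mF_n|\le C\,\frac{nm\,\tilde c_m^2}{|m^2-n^2|^2}+C\,\frac{(m+n)\,\tilde c_m\,\ep_n}{|m^2-n^2|}
\le C\,\frac{\tilde c_m^2}{|m-n|^2}+C\,\frac{\tilde c_m\,\ep_n}{|m-n|}\,.
\]
Summing over $m$, we arrive at
\begin{equation}\label{e:sum}
\sum_{m\ne n}|\partial_mF_n(w)|\le C\delta_n(w)\big(\delta_n(w)+\ep_n(\Psi(w))\big).
\end{equation}

\noindent{\em Step 4: averaging.} Put $\E F(w):=\int F(\vt\cdot w)\,d\vt$. The functions $\E F_{\pm n}$ are analytic on
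$\U_r$. The reflection of a real $w$ is one of its rotations, so $\E F_n=\E F_{-n}$ at real points, and hence everywhere.
Since $F_n+F_{-n}=-\log\xi_n$ is rotation invariant, we conclude that
\[
\E F_n=-\tfrac12\log\xi_n\,.
\]
Let $\vt'$ be $\vt$ with $\vt_n$ replaced by zero. The translation by $y$ is the rotation $(2\pi my)_{m\ge1}$. So every
rotation is the product of a translation and a rotation that fixes the $n$'th pair. As $F_n$ is invariant under
translations, the uniqueness of Haar measure gives $\E F_n(w)=\int F_n(\vt'\cdot w)\,d\vt$. Hence
\[
|F_n(w)-\E F_n(w)|\le\pi\int\!\!\int_0^1\sum_{m\ne n}\big|\partial_mF_n((y\vt')\cdot w)\big|\,dy\,d\vt.
\]
The quantity $\delta_n$ is rotation invariant, and
$\ep_n(\Psi((y\vt')\cdot w))\le\ep_n(\Psi((y\vt)\cdot w))+Cc_n$. By \eqref{e:sum} and \eqref{e:c}, the right side is
therefore at most $C\eta_n^2$. Together with \eqref{e:xi} this gives $|F_{\pm n}|\le C\eta_n^2$. Finally,
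$|v_{\pm n}-1|\le|F_{\pm n}|\max(1,|v_{\pm n}|)\le C\eta_n^2$.
\finishproof

\noindent{\em Proof of Lemma \ref{Lem:G}.} Let $m\ge m_0$, $\mu\in\Gamma_m$ and $k:=\sqrt\mu$. Then $|k-m\pi|$ tends to
$1/2\pi$ as $m\to\infty$, uniformly in $\mu$. So $|{\rm Im}\,k|\le C$ and $|\sin k|\ge C^{-1}$. For a potential $Q'+p$,
with $Q,p\in L^2(\T,\C)$, the equation $Lf=\mu f$ is equivalent to the system
\[
U'=\begin{pmatrix}0&k\\-k&0\end{pmatrix}U+\begin{pmatrix}Q&0\\(p-Q^2)/k&-Q\end{pmatrix}U,\qquad
U=\begin{pmatrix}f\\(f'-Qf)/k\end{pmatrix},
\]
and $\Delta(\mu)$ is the trace of its monodromy matrix. By Gronwall's inequality, $\Delta(\mu)$ is analytic in $(Q,p)$. It
is bounded uniformly in $m$ when $\|Q\|$ is bounded and $\|p\|\le m$. Cauchy's estimates in $p$ and in $Q$ give
\[
m\|\nabla\Delta(\mu)\|+\|\partial_x\nabla\Delta(\mu)\|\le C
\]
on bounded subsets of $H^{-1}_{0,\C}$. In particular, $\Delta(\mu)$ is Lipschitz on these sets, uniformly in $m$.

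For each smooth $q$ we have $\Delta(\mu)=2\cos k+O(1/m)$ on $\Gamma_m$. Since $\Psi(\K)$ is compact, $\Delta(\mu)-2\cos k$
is as small as we please on $\U_{2r}$ if $r$ is small and $m_0$ is large. Hence $\sqrt{\Delta^2-4}$ is analytic in
$w\in\U_{2r}$ and bounded away from zero on $\Gamma_m$. It follows that
\[
m\|G\|+\|G'\|\le Cm\sup_{D_m}|h|\qquad\mbox{on }\U_{2r}.
\]
By (A3), $\int_0^1\G_m[1]\,dx=0$. So in $\int_0^1G\,dx$ we may subtract from $h$ its value at the center of $D_m$, and we
get $|\int_0^1G\,dx|\le Cm\sup_{D_m}|h'|$. For the finitely many $m<m_0$, both bounds hold by analyticity on the chosen
balls. This settles the case $m<m_0$.

Let $m\ge m_0$, and let $w$ be real and smooth with $\hat w(\pm m)=0$. Then $\sqrt{\Delta^2-4}$ is holomorphic on $D_m$,
and its only zero there is a simple zero at the double eigenvalue. By (A3), $\nabla\Delta$ vanishes at that point as
well, so $G=0$. Hence $G$ vanishes on all of $\{\hat w(\pm m)=0\}$. Furthermore,
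$\int_0^1\nabla\Delta(\mu)\,dx=-\partial_\mu\Delta(\mu)$, so $\int_0^1G\,dx$ is rotation invariant. Applying
\eqref{e:schwarz} with $h$ fixed gives the factors $c_m$ and $c_m^2$.
\finishproof

\section{Appendix}
We state here the known results used above. The $L^2$-gradient is denoted by $\nabla$, and
$\{F,G\}=\int_0^1\nabla F\,\partial_x\nabla G\,dx$ is the Gardner bracket. As before, $w=\Phi(q)$.
\begin{itemize}
\item[(A1)] For any $s\ge-1$, $\Phi$ is a real analytic diffeomorphism of $H^s_0$ with $\Phi(0)=0$ and $d_0\Phi=\id$. See
\cite{KMT} for $s=-1$, \cite{KSeT} for $-1<s<0$, and \cite{KP,KScT} for $s\ge0$.

\item[(A2)] For $n\ge1$, $\hat w(n)\hat w(-n)=2\pi nI_n$ and $\{\hat w(n),\hat w(-n)\}=2\pi in$. The other brackets of the
coordinates vanish \cite{KP,KMT}. Thus the flow of $I_m$ is the rotation of the $m$'th pair with unit speed.

\item[(A3)] The discriminant $\Delta(\mu)$ is analytic in $\mu$ and $q\in H^{-1}_{0,\C}$, and for real $q$ it depends only
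on the actions \cite{KP,KMT}. Let $q$ be real and smooth. Then $\nabla\Delta(\mu)(x)=f(x+1)$, where $Lf=\mu f$, $f(x)=0$
and $f'(x)=1$. This is a linear combination of products of solutions of $Lf=\mu f$, and it vanishes identically when
$\mu$ is a double periodic eigenvalue. Moreover
\[
\nabla I_m=-\frac1\pi\oint\frac{\nabla\Delta(\mu)}{\sqrt{\Delta(\mu)^2-4}}\,d\mu ,
\]
where the contour encloses $\la_{2m-1},\la_{2m}$ and no other periodic eigenvalue, and the root is the canonical branch
of \cite{KP}. Adding a constant to $q$ does not change $I_m$, so $\nabla I_m$ has mean zero. See \cite[\S\,7 and Appendix B]{KP}.

\item[(A4)] The quotients $\xi_n=8\pi nI_n/\ga_n^2$ extend analytically to a common complex neighborhood of $H^{-1}_0$.
For each $\varepsilon>0$, every point of $H^{-1}_0$ has a complex neighborhood on which $|\xi_n-1|\le\varepsilon$ for all
large $n$. See \cite[\S\,3]{KMT} and \cite[Proposition 1]{KSeT}.

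\item[(A5)] $\Phi$ commutes with the reflection $x\mapsto-x$ \cite[Addendum to Theorem 1.1]{KMo}. It also commutes with
translations. Indeed, translations are the flow of $\frac12\int q^2\,dx$, which equals $\sum_n2\pi nI_n$
\cite[Appendix E]{KP}. Both symmetries extend to $H^{-1}_0$ by continuity.

\item[(A6)] A map from an open subset of a complex Banach space into a weighted $\ell^p$-space, $1\le p\le\infty$, is
analytic if it is locally bounded and each coordinate is analytic. This follows from Cauchy's estimates
(cf.\ \cite[Appendix A]{KP}).
\end{itemize}

\end{document}
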